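\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bo}{\mathrm{O}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Unimodality inside a Staircase]{On Unimodality for Partitions inside a Staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the number of partitions of $k$ that fit inside a staircase or, equivalently, the number of Dyck paths with a given area. Stanton conjectured in 1990 that these numbers form a unimodal sequence. The main result confirms this for all sufficiently large staircases, and more generally for all large triangular shapes of bounded aspect ratio. The sequences are in fact strictly log-concave from $k=26$ on.
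\end{abstract}

\maketitle

\section{Introduction}

Young's lattice is the set of integer partitions, ordered by inclusion of their diagrams. For a partition $\lambda$ let $p_\lambda(k)$ be the number of partitions of $k$ contained in $\lambda$. Sylvester \cite{Sy} proved in 1878 that $p_\lambda(0),\ldots,p_\lambda(|\lambda|)$ is unimodal if $\lambda$ is a rectangle. In 1990 Stanton \cite{St} showed that this fails for other shapes, such as $(8,8,4,4)$. He conjectured that it remains true for the staircases
\[
\delta_n:=(n-1,n-2,\ldots,1).
\]
The numbers $p_{\delta_n}(k)$ count Dyck paths by area. In reverse order they are the coefficients of the $q$-Catalan numbers of Carlitz and Riordan \cite{CR}. In contrast to the rectangle, the sequence is not symmetric and no product formula is available. As far as we know, the conjecture has not been proved for any infinite set of $n$.

This paper proves the conjecture for all but finitely many $n$. The main result (Theorem~\ref{thm_main}) gives the stronger statement that, for large $n$,
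\[
p_{\delta_n}(k)^2>p_{\delta_n}(k-1)\,p_{\delta_n}(k+1)\qquad\text{for all }26\le k<|\delta_n|.
\]
The constant $26$ is optimal, and the same holds for triangular shapes of other slopes. The proof gives no explicit threshold for $n$, so it does not settle the conjecture for every $n$.

The main tool comes from the theory of stochastic fixed point equations. Leckey \cite{Le}, building on Liu \cite{Liu} and on Fill and Janson \cite{FJ}, derives smooth densities from equations of the form $X\stackrel{d}{=}\sum_jA_jX^{(j)}+b$. Conditional independence bounds the characteristic function by an expected product, and non-degeneracy of the summands then forces it to decay faster than any power. We use this idea on the integers. If a random lattice path is conditioned on its position at every $\ell$-th step, its area satisfies
\begin{equation}\label{DE}\tag{DE}
A=\sum_j X_j+X_*,
\end{equation}
where $X_*$ is fixed by the conditioning and the $X_j$ are conditionally independent areas of shorter paths. Adapting $\ell$ to the frequency gives rapid decay on all of $[-\pi,\pi]$. The lattice counterpart of a smooth density is a local limit theorem for differences of every order, and the second difference decides log-concavity.

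Several other lines of work are related to the result or enter its proof.
\begin{itemize}
\item {\bf Young's lattice.} A theorem of Bj\"orner and Ekedahl \cite{BE} implies that $p_\lambda(k)$ is non-decreasing for $k\le|\lambda|/2$. The maximum for the staircase lies at $|\delta_n|-\bo(n^{3/2})$, far beyond that range. Zbarsky \cite{Zb} treats nearly rectangular shapes with a fixed number of rows, and Ferrari \cite{Fe} proposes a combinatorial approach to the staircase.
\item {\bf Area of excursions.} The rescaled area of a uniform Dyck path converges to the area of a Brownian excursion; see Tak\'acs \cite{Ta}. A local limit theorem for excursion areas is due to Denisov, Kolb and Wachtel \cite{DKW}. It determines the coefficients near the maximum up to a factor $1+o(1)$. This does not suffice to compare neighbouring coefficients, whose ratio there is $1+\bo(n^{-3/2})$.
\item {\bf Exponential tilting.} Deducing log-concavity from local estimates for tilted laws goes back at least to Odlyzko and Richmond \cite{OR}. Melczer, Panova and Pemantle \cite{MPP} use tilting to find the asymptotics of $p_\lambda(k)$ and its first differences for rectangles. We follow this scheme, which requires estimates for all tilts.
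\item {\bf Walks above a wall.} Walks penalized by their area were studied by Hryniv and Velenik \cite{HV} and by Ioffe, Shlosman and Velenik \cite{ISV}. The scales in Lemma~\ref{lem_cov} and the use of two independent copies come from there. We prove the version needed here, in which the wall has a varying slope.
\end{itemize}

Section~\ref{sec_prelim} translates partitions into paths and lists the known results that we use. Section~\ref{sec_main} states the main theorem and the steps leading to it. Applications are given in Section~\ref{sec_app} and proofs in Section~\ref{sec_proofs}. Section~\ref{sec_concl} discusses the assumptions and some open problems.

\section{Preliminaries and Notation}\label{sec_prelim}

{\bf Notation.} Let $x\wedge y:=\min(x,y)$ and $x_+:=\max(x,0)$. For a sequence $P$ let $\Delta P(a):=P(a+1)-P(a)$. The letters $c,C$ denote positive constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. We write $\preceq$ for stochastic domination with respect to the pointwise order, and $p(k)$ for the number of all partitions of $k$.

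\begin{defn}
A \emph{path} on an integer interval is an integer sequence whose increments are $1$ (a \emph{rise}) or $0$ (a \emph{flat}). A path $S$ on $[0,m]$ from $0$ to $r$ \emph{encodes} the partition $\mu$ that has one part for each rise, namely the number of flats before that rise. Zero parts are ignored.
\end{defn}

This is a bijection onto the partitions inside an $r\times(m-r)$ rectangle, and $|\mu|=\sum_i(i\wedge r-S_i)$. If the path $b$ encodes $\lambda$, then $\mu\subset\lambda$ if and only if $S\ge b$. We call $b$ the \emph{barrier} and define the heights and the area of $S$ by
\[
H_i:=S_i-b_i,\qquad A:=\sum_{i=0}^mH_i=|\lambda|-|\mu|.
\]

\begin{defn}
Fix an interval. Let $Q(x,y,b,s)$ be the law on paths from $x$ to $y$ with $S\ge b$ under which $S$ has probability proportional to $\exp(s\sum_iS_i)$. Such paths are called \emph{admissible}, and we always assume that one exists. The number $s\in\R$ is the \emph{tilt}. If $b\equiv-\infty$, the random path is called a \emph{free bridge}. On $[0,m]$ we abbreviate
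\[
\Prob:=Q(0,r,b,s),\qquad \Prob^\circ:=Q(0,r,-\infty,s).
\]
\end{defn}

We use the following known results.
\begin{itemize}
\item[(K1)] $p(k)^2>p(k-1)p(k+1)$ for all $k\ge26$ (Nicolas \cite{Ni}, DeSalvo and Pak \cite{DP}).
\item[(K2)] Let $S$ be a linearly interpolated free bridge on $[0,\ell]$ from $0$ to $r$ with tilt $0$. If $\ell\to\infty$ and $r/\ell\to\rho\in(0,1)$, then $\ell^{-1/2}(S_{\ell x}-rx)$ converges in distribution in $C[0,1]$ to $B$, where $B/\sqrt{\rho(1-\rho)}$ is a standard Brownian bridge \cite[Theorem 24.1]{Bi}.
\item[(K3)] If $G$ is a Gaussian vector in $\R^d$ and $K\subset\R^d$ is closed and convex, then the probability of $\{G+z\in K\}$ is a log-concave function of $z$ (Pr\'ekopa \cite{Pr}).
\item[(K4)] Under $\Prob$, increasing functions $Y_1,\ldots,Y_J$ of the path are associated, by the FKG inequality \cite{FKG}. Hence their covariances are non-negative and Newman's inequality \cite{Ne} holds:
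\[
\Big|\E\big[\e^{\mathrm it\sum_jY_j}\big]-\prod_j\E\big[\e^{\mathrm itY_j}\big]\Big|\le t^2\sum_{j<k}\Cov(Y_j,Y_k).
\]
\end{itemize}

\section{Main Results}\label{sec_main}

Fix $\eps\in(0,1/2]$ and $D\ge1$. Let $\lambda$ be encoded by a path $b$ on $[0,m]$ from $0$ to $r$, and put $\alpha:=r/m$.

\begin{defn}
The partition $\lambda$ is \emph{$(\eps,D)$-triangular of length $m$} if
\begin{flalign}
&\eps\le\alpha\le1-\eps,&\tag{T1}\label{T1}\\
&|b_i-\alpha i|\le D\quad\text{for all }0\le i\le m.&\tag{T2}\label{T2}
\end{flalign}
\end{defn}

\begin{thm}\label{thm_main}
There is $m_0=m_0(\eps,D)$ such that every $(\eps,D)$-triangular partition $\lambda$ of length $m\ge m_0$ satisfies
\begin{equation}\label{LC}
p_\lambda(k)^2>p_\lambda(k-1)\,p_\lambda(k+1)\qquad\text{for all }26\le k<|\lambda|,
\end{equation}
and the sequence $p_\lambda(0),\ldots,p_\lambda(|\lambda|)$ is unimodal.
\end{thm}

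\begin{rem}\label{rem_small}
The largest square inside $\lambda$ has side $r-b_r\ge\alpha(1-\alpha)m-D$. Hence $p_\lambda(k)=p(k)$ for fixed $k$ and large $m$. Since $p(25)^2=1958^2<1575\cdot2436=p(24)p(26)$, the constant $26$ cannot be lowered.
\end{rem}

We outline the proof here and give the details in Section~\ref{sec_proofs}. Since $\Prob(A=a)$ is proportional to $\e^{sa}p_\lambda(|\lambda|-a)$, inequality \eqref{LC} can be checked under any tilt. We choose the one with $\E[A]=|\lambda|-k$.

We argue along sequences of triangular partitions and tilts for which $m\to\infty$ and $\alpha$ converges to a limit $\rho$. The index of the sequence is suppressed. Constants may depend on the sequence, and estimates are asserted for all its sufficiently late members. Five cases occur, each with its own fluctuation scale $w\to\infty$.

\begin{defn}\label{def_regimes}
A sequence belongs to one of the \emph{regimes} \eqref{R1}--\eqref{R5} if:
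\begin{flalign}
&sm^{3/2}\to\theta\in\R, &&w:=m^{3/2};&\tag{R1}\label{R1}\\
&sm^{3/2}\to\infty\text{ and }sm=\bo(1), &&w:=m^{3/2};&\tag{R2}\label{R2}\\
&sm\to\infty\text{ and }s\to0, &&w:=s^{-3/2};&\tag{R3}\label{R3}\\
&sm^{3/2}\to-\infty\text{ and }s\to0, &&w:=m^{1/2}|s|^{-2/3};&\tag{R4}\label{R4}\\
&\limsup s<0\text{ and }m\e^s\to\infty, &&w:=(m\e^s)^{1/2}.&\tag{R5}\label{R5}
\end{flalign}
\end{defn}

The first step is a bound on $\phi(t):=\E[\e^{\mathrm itA}]$.

\begin{prop}\label{prop_decay}
In each regime, $|\phi(t)|\le C\exp(-c|wt|^{2/3})$ for all $|t|\le\pi$.
\end{prop}

It upgrades convergence in distribution to convergence of all differences.

\begin{lem}\label{lem_llt}
Assume that, in one of the regimes, $(A-\E[A])/w$ converges in distribution. Then the limit has a density $f\in\mathcal C^\infty(\R)$. Moreover, with $P(a):=\Prob(A=a)$,
\[
\sup_{a\in\Z}\Big|w^{j+1}\Delta^jP(a)-f^{(j)}\Big(\frac{a-\E[A]}{w}\Big)\Big|\longrightarrow0\qquad\text{for every }j\ge0.
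\]
\end{lem}

It then remains to show that the possible limits are strictly log-concave at their mean.

\begin{prop}\label{prop_limit}
In each regime, $(A-\E[A])/w$ converges in distribution along a subsequence, and the limiting density satisfies
\[
f'(0)^2-f(0)f''(0)>0.
\]
The limit is normal in \eqref{R2}--\eqref{R5}. In \eqref{R1} the function $f(x)\e^{x^2/(2v)}$ is log-concave, where $v:=\rho(1-\rho)/12$.
\end{prop}

\section{Applications}\label{sec_app}

\noindent{\bf 1.~Staircases and Dyck Paths.} The staircase $\delta_n$ is encoded by $b_i=\lceil i/2\rceil$ with $m=2n$ and $r=n$. The admissible paths are the Dyck paths of semilength $n$. Their number is the Catalan number $\mathrm{Cat}_n$. Let $g$ denote the density of the area under a standard Brownian excursion.

\begin{thm}\label{thm_stanton}
For all sufficiently large $n$ the sequence $p_{\delta_n}(k)$ is unimodal and satisfies \eqref{LC}. The density $g$ has a unique maximizer $x_*$, and every maximizer $k_n$ of $p_{\delta_n}$ satisfies
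\[
\binom n2-k_n\sim\sqrt2\,x_*n^{3/2},\qquad p_{\delta_n}(k_n)\sim\frac{g(x_*)}{\sqrt2\,n^{3/2}}\,\mathrm{Cat}_n.
\]
\end{thm}

\begin{proof}
Theorem~\ref{thm_main} applies with $\eps=1/2$ and $D=1$. For the rest take $s=0$. The proof of Proposition~\ref{prop_limit} shows that $A/m^{3/2}$ converges in distribution, with its mean, to the limit as $\eta\downarrow0$ of the law of $\int_0^1B$ given $\min B\ge-\eta$. A standard Brownian bridge conditioned in this way converges to the standard excursion \cite{DIM}. Thus $A/(\sqrt2\,n^{3/2})$ has limiting density $g$. By Proposition~\ref{prop_limit}, $g$ has a unique maximizer and vanishes at infinity. Now apply Lemma~\ref{lem_llt} with $j=0$.
\end{proof}

A permutation avoids the pattern $132$ exactly when its Lehmer code is non-increasing. Hence $p_{\delta_n}(k)$ also counts the $132$-avoiding permutations of length $n$ with $k$ inversions, and Theorem~\ref{thm_stanton} applies to these numbers.

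\medskip
\noindent{\bf 2.~Rational Dyck Paths.} An $(r,d)$-Dyck path is a lattice path from $(0,0)$ to $(d,r)$ with unit north and east steps that stays weakly above the diagonal. Its area is the number of full cells between the path and the diagonal. The choice $d=jr$ gives the paths counted by the Fuss--Catalan numbers.

\begin{thm}
For every $K\ge1$ there is $n_0$ with the following property. If $r,d\ge n_0$ and $1/K\le r/d\le K$, then the numbers of $(r,d)$-Dyck paths with area $0,1,2,\ldots$ form a unimodal sequence.
\end{thm}

\begin{proof}
These are the admissible paths for $m=r+d$ and $b_i=\lceil ri/m\rceil$. Theorem~\ref{thm_main} applies with $\eps=1/(K+1)$ and $D=1$.
\end{proof}

\noindent{\bf 3.~Schubert Varieties.} The Schubert variety of shape $\lambda$ in a complex Grassmannian has one cell of complex dimension $|\mu|$ for each $\mu\subset\lambda$. Its even Betti numbers are therefore the numbers $p_\lambda(k)$. By Theorem~\ref{thm_main} they are unimodal for large triangular $\lambda$, although Poincar\'e duality fails for these varieties.

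\section{Proofs}\label{sec_proofs}

Conditions \eqref{T1} and \eqref{T2} are assumed throughout. They imply that
\begin{equation}\label{runs}
\text{$b$ has at most $2D/\eps$ consecutive rises and at most $2D/\eps$ consecutive flats.}
\end{equation}

Given $\ell\ge1$, call the intervals $[j\ell,(j+1)\ell]\subset[0,m]$ \emph{blocks}. Let $\mathcal F$ be generated by those $S_i$ for which $i$ is not an interior point of a block. Let $X_j$ be the sum of $S_i$ over the interior of the $j$-th block, and put $\phi_j(t):=\E[\e^{\mathrm itX_j}\mid\mathcal F]$. All our bounds on $\phi$ start from the following analogue of the product bound in \cite{Le}.

\begin{lem}\label{lem_product}
For all $\ell$ and $t$ we have $|\phi(t)|\le\E\big[\prod_j|\phi_j(t)|\big]$.
\end{lem}

\begin{proof}
Both the weight and the constraint factorize over the blocks. Given $\mathcal F$, the pieces of $S$ in the blocks are therefore independent, with laws $Q(S_{j\ell},S_{(j+1)\ell},b,s)$. Thus \eqref{DE} holds with an $\mathcal F$-measurable $X_*$. Condition on $\mathcal F$ and take absolute values.
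\end{proof}

To estimate the factors we compare with free bridges. The next lemma is proved by the usual heat bath coupling.

\begin{lem}\label{lem_mono}
The law $Q(x,y,b,s)$ is stochastically increasing in $(x,y,b,s)$. In particular, for every integer $h\ge0$,
\begin{equation}\label{sandwich}
Q(x,y,-\infty,s)\preceq Q(x,y,b-h,s)\preceq Q(x,y,b,s)\preceq h+Q(x,y,b-h,s).
\end{equation}
\end{lem}

\begin{proof}
Consider the chain that picks an interior site $i$ at random and resamples $S_i$ given the other values. The new value $z$ has weight $\e^{sz}$ on the set
\[
\max(S_{i-1},\,S_{i+1}-1,\,b_i)\le z\le\min(S_{i-1}+1,\,S_{i+1}).
\]
This set has at most two elements and both its endpoints are increasing in the data. Hence two chains with ordered parameters can be coupled so that they stay ordered. Start them from their \emph{top paths}, in which all rises come first. Every admissible path can be raised to the top path one site at a time, so the chains are irreducible. They are also aperiodic and thus converge to the two laws in question. Finally, the last law in \eqref{sandwich} equals $Q(x+h,y+h,b,s)$.
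\end{proof}

\begin{lem}\label{lem_free}
Let $S$ be a free bridge on $[0,\ell]$ from $0$ to $r$ with tilt $s$, where $\ell\to\infty$ and $r/\ell\to\rho\in(0,1)$. Let $X:=\sum_iS_i$ and $M:=\ell\wedge|s|^{-1}$.
\begin{itemize}
\item[(a)] If $M\to\infty$, then $\Var(X)\asymp M^3$ and $X$ is asymptotically normal.
\item[(b)] If $s\ell^{3/2}\to\theta\in\R$, then $\ell^{-1/2}(S_{\ell x}-rx)$ converges in distribution to
\[
B^\theta(x):=B(x)+\tfrac12\theta\rho(1-\rho)x(1-x).
\]
\item[(c)] Let $q:=\e^{-s}$. If $r'$ rises and $d'$ flats remain, then the next step is a rise or a flat with conditional probabilities
\[
\frac{1-q^{r'}}{1-q^{r'+d'}}\qquad\text{and}\qquad\frac{q^{r'}(1-q^{d'})}{1-q^{r'+d'}},
\]
respectively. For $s=0$ these are read as limits.
\end{itemize}
\end{lem}

\begin{proof}
The sum of $q^{|\mu|}$ over all paths is the Gaussian binomial coefficient $\prod_{j=1}^r(1-q^{\ell-r+j})/(1-q^j)$. Taking ratios of such coefficients gives (c). Let $K(s)$ be the logarithm of this product and $\chi(x):=(x/2)^2/\sinh^2(x/2)$. Then
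\[
\Var(X)=K''(s)=s^{-2}\sum_{j=1}^r\big(\chi(js)-\chi((\ell-r+j)s)\big).
\]
The function $\chi$ is even and analytic, with $\chi'<0$ on $(0,\infty)$ and $\chi(x)=1-x^2/12+\bo(x^4)$. Both $\chi$ and $\chi'$ decay exponentially.

If $|s|\ell\le1$, each $j$ contributes an amount of order $\ell^2$ to $K''$ and $\bo(\ell^3)$ to $K'''$. If $|s|\ell\ge1$, the decay of $\chi$ gives $K''=\bo(|s|^{-3})$ and $K'''=\bo(s^{-4})$. In this case all terms of $K''$ are positive, and each $j\le c/|s|$ contributes at least $cs^{-2}$. Hence $K''\asymp M^3$ and $K'''=\bo(M^4)$, at $s$ and at all tilts within $\bo(M^{-3/2})$ of $s$. The logarithmic moment generating function of the standardized $X$ at a fixed $z$ is therefore $z^2/2+\bo(M^{-1/2})$. This proves (a).

In (b), the density with respect to tilt $0$ is proportional to $\exp(s\ell^{3/2}I)$, where $I$ is the integral of the rescaled path. These weights are bounded in $L^2$, since $K''=\bo(\ell^3)$ on $[-1/\ell,1/\ell]$. By (K2) the limit is $B$ reweighted by $\exp(\theta\int_0^1B)$. By the Cameron--Martin formula this is the law of $B^\theta$.
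\end{proof}

For large positive tilts the barrier is hardly felt.

\begin{lem}\label{lem_nobarrier}
In \eqref{R2}, $\Prob^\circ(S\ge b-\lceil\eta\sqrt m\rceil)\to1$ for every $\eta>0$. In \eqref{R3}, $\Prob^\circ(S\ge b)\to1$.
\end{lem}

\begin{proof}
In \eqref{R2} compare with the smaller tilt $\theta m^{-3/2}$. By Lemmas~\ref{lem_mono} and~\ref{lem_free}(b), the lower limit of the probability is at least that of $\{\min B^\theta>-\eta/2\}$. The latter tends to $1$ as $\theta\to\infty$.

In \eqref{R3} let $\eta:=\eps^2/4$ and $i_\pm:=r\pm\lceil\eta m\rceil$. Up to time $i_-$ at least $\eta m$ rises remain. By Lemma~\ref{lem_free}(c), each of these steps is a flat with conditional probability at most $\e^{-s\eta m}=o(1)$. If $S_i<b_i$, then the number of flats among the first $i$ steps is at least $\max(1,\eps i-D)\ge\eps i/(D+1)$. The probability that this happens for some $i\le i_-$ is at most
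\[
\sum_{i\ge1}2^i\exp\big(-s\eta m\,\eps i/(D+1)\big)\longrightarrow0.
\]
The times $i\ge i_+$ are handled by reversing the steps and exchanging rises with flats. Finally, $S_{i_-}\ge r-2\eta m$ with probability tending to $1$. On this event and for $i_-\le i\le i_+$,
\[
S_i-b_i\ge\big(\alpha(1-\alpha)-3\eta\big)m-D-1>0.\qedhere
\]
\end{proof}

Call a block \emph{$\delta$-balanced} if the increment of $S$ across it lies in $[\delta\ell,(1-\delta)\ell]$. This event belongs to $\mathcal F$. As in \cite{Le}, a single factor is controlled through the non-degeneracy of the corresponding summand.

\begin{lem}\label{lem_block}
{\rm(a)} For every $\delta>0$ there are $c_0>0$ and $\ell_0$, depending only on $\delta,\eps,D$, with the following property. If $\ell\ge\ell_0$, $-\ell^{-3/2}\le s\le1/\ell$, and the $j$-th block is $\delta$-balanced, then
\[
|\phi_j(t)|\le\exp(-c_0t^2\ell^3)\qquad\text{for }|t|\le c_0\ell^{-3/2}.
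\]
{\rm(b)} Let $\ell>4D/\eps$ and $s\le1$. If the increment across the $j$-th block is neither $0$ nor $\ell$, then $|\phi_j(t)|\le\exp(-c_\ell\e^st^2)$ for $|t|\le\pi$, where $c_\ell>0$ depends only on $\ell$.
\end{lem}

\begin{proof}
All probabilities in this proof are conditional on $\mathcal F$. If $X_j'$ is an independent copy of $X_j$, then
\begin{equation}\label{symm}
1-|\phi_j(t)|^2=\E\big[1-\cos\big(t(X_j-X_j')\big)\big].
\end{equation}

(a) Let $X^\circ$ be the sum corresponding to $X_j$ for the free bridge with the same endpoints and tilt. Put
\[
Y:=\ell^{-3/2}(X_j-\E[X^\circ]),\qquad Y^\circ:=\ell^{-3/2}(X^\circ-\E[X^\circ]).
\]
The following estimates are uniform for large $\ell$, because Lemma~\ref{lem_free} applies along a subsequence of any sequence of such blocks with $\ell\to\infty$.

By \eqref{T2}, the chord joining the two endpoints lies above $b-2D$. The free bridge dominates the one with tilt $-\ell^{-3/2}$. By Lemma~\ref{lem_free}(b) there is thus a constant $K$ such that it stays above $b-\lceil K\sqrt\ell\rceil$ with probability at least $1/2$. Now \eqref{sandwich} gives, for all $y\in\R$,
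\[
\Prob(Y^\circ\ge y)\le\Prob(Y\ge y)\le2\,\Prob(Y^\circ\ge y-K-1).
\]
The variable $Y^\circ$ is asymptotically normal with variance of order one. Hence we can first choose $y_1$ and then $y_2$ such that
\[
\Prob(|Y|\le y_1)\ge1/2,\qquad\Prob(y_1+1\le Y\le y_2)\ge c.
\]
So $1\le\ell^{-3/2}|X_j-X_j'|\le y_1+y_2$ with probability at least $c/2$. The claim follows from \eqref{symm} and $1-\cos x\ge2x^2/\pi^2$ on $[-\pi,\pi]$.

(b) The top path of the block has exactly one rise followed by a flat. If these two steps could not be exchanged, $b$ would touch the top path between them. Then $b$ would consist of one run of rises and one run of flats on the block, contradicting \eqref{runs}. Hence the lowest admissible path is not the top path, and it can be raised at one site. The lowest path has probability at least $c_\ell$ and the raised one at least $c_\ell\e^s$. Their sums differ by $1$, and \eqref{symm} applies again.
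\end{proof}

Next we show that many factors are of this kind. Put $N:=\lfloor1/s\rfloor$ in \eqref{R3} and $N:=m$ in the other regimes.

\begin{lem}\label{lem_many}
In \eqref{R1}--\eqref{R4} there are $\delta,c,\ell_0>0$ such that, for all $\ell_0\le\ell\le\eps N/10$,
\[
\Prob(\text{fewer than $cN/\ell$ blocks are $\delta$-balanced})\le\e^{-cN}.
\]
\end{lem}

\begin{proof}
Let $\Prob^+$ be the law of the free bridge with tilt $s_+$. We first show that
\begin{equation}\label{compare}
\Prob(E)\le\e^{o(N)}\,\Prob^+(E)\qquad\text{uniformly over all events }E.
\end{equation}
In \eqref{R3} this follows from Lemma~\ref{lem_nobarrier}. In the other regimes we have $\Prob(E)\le\Prob^+(E)/W$, where
\[
W:=\binom mr^{-1}\sum_{S\ge b}\e^{(s\wedge0)A(S)}.
\]
For $s\le0$ this is immediate, and for $s>0$ it holds since $\Prob^+(S\ge b)\ge W$ by Lemma~\ref{lem_mono}.

To bound $W$, fix a large integer $n$ and let $K:=\lceil(n+D+1)/\eps\rceil$. The chord from $(K,K)$ to $(m-K,r)$ has slope $\alpha+o(1)$ and lies between $\eps K$ and $K$ above the line $i\mapsto\alpha i$. Consider the paths that start with $K$ rises, end with $K$ flats, and equal the integer part of the chord at the times $K,K+n,K+2n,\ldots\le m-K$. Between times $K$ and $m-K$ they stay within $n+1$ of the chord. Hence they are admissible and have area $\bo(Km)$. Let $\mathrm{Ent}(\alpha):=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$. By Stirling's formula, each stretch of $n$ steps can be filled in $\exp(n\,\mathrm{Ent}(\alpha)-\bo(\log n))$ ways, while $\binom mr\le\e^{m\,\mathrm{Ent}(\alpha)}$. Since $s\to0$, we get $W\ge\exp(-Cm(\log n)/n-o(m))$. As $n$ is arbitrary, \eqref{compare} follows.

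It now suffices to prove the lemma for $\Prob^+$. We claim that there is a stopping time after which each of the next $\lfloor\eps N/2\rfloor$ steps is a rise with conditional probability in $[c,1-c]$, except on an event of probability at most $\e^{-cN}$ that is decided at the stopping time. In \eqref{R1}, \eqref{R2} and \eqref{R4}, time $0$ works by Lemma~\ref{lem_free}(c), because $s_+m=\bo(1)$.

In \eqref{R3}, stop when exactly $N$ rises remain. If at least $N$ flats remain, Lemma~\ref{lem_free}(c) gives the claim. Otherwise $|\mu|\ge N(\eps m-N)$. This has probability at most
\[
\e^{-sN(\eps m-N)/2}\prod_{j\ge1}(1-\e^{-sj/2})^{-1}\le\e^{CN-cm}\le\e^{-N}.
\]

The steps in question cover $J\ge\eps N/(8\ell)$ complete blocks. Take $\delta:=c/2$. By the Azuma--Hoeffding inequality, each of these blocks fails to be $\delta$-balanced with probability at most $2\e^{-c'\ell}$, given the past. At least half of them fail with probability at most $2^J(2\e^{-c'\ell})^{J/2}$. This is at most $\e^{-c''N}$ if $\ell_0$ is large.
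\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_decay}]
First consider \eqref{R1}--\eqref{R4}. Take $\delta$ from Lemma~\ref{lem_many} and an integer $\ell_0>4D/\eps$ that is large enough for Lemmas~\ref{lem_block} and~\ref{lem_many}. Let $\ell_*$ be the largest $\ell\le\eps N/10$ with $-\ell^{-3/2}\le s\le1/\ell$. Then $\ell_*\asymp N$ in \eqref{R1}--\eqref{R3} and $\ell_*\asymp|s|^{-2/3}$ in \eqref{R4}. In all four cases $\ell_*\to\infty$ and
\[
w^2\asymp N\ell_*^2\le N^3.
\]
We combine Lemmas~\ref{lem_product}, \ref{lem_block} and~\ref{lem_many}, choosing $\ell$ according to $t$.
\begin{itemize}
\item For $|t|\le c_0\ell_*^{-3/2}$ take $\ell=\ell_*$. This gives $|\phi(t)|\le\exp(-cw^2t^2)+\e^{-cN}$.
\item For $c_0\ell_*^{-3/2}\le|t|\le c_0\ell_0^{-3/2}$ take $\ell=\lfloor(c_0/|t|)^{2/3}\rfloor$. This gives $|\phi(t)|\le\exp(-cN|t|^{2/3})+\e^{-cN}$.
\item For $c_0\ell_0^{-3/2}\le|t|\le\pi$ take $\ell=\ell_0$ and use Lemma~\ref{lem_block}(b). This gives $|\phi(t)|\le2\e^{-cN}$.
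\end{itemize}
Since $N\ge cw^{2/3}$, each of these bounds is at most $C\exp(-c|wt|^{2/3})$.

In \eqref{R5} we have $s\le-u_0$ for some $u_0>0$. Fix a large $\ell$. If the increment across a block is $0$ or $\ell$, then the height at distance $i$ from one of its endpoints is at least $\eps i-2D$. The interior of such a block contributes at least $\eps\ell^2/4$ to $A$. If half of the blocks are of this type, then $A\ge\eps\ell m/16$. The path $b$ has area $0$, so this has probability at most $2^m\exp(-u_0\eps\ell m/16)\le\e^{-m}$. Lemmas~\ref{lem_product} and~\ref{lem_block}(b) now give
\[
|\phi(t)|\le\exp(-cm\e^st^2)+\e^{-m},
\]
which suffices because $w^2=m\e^s\le m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_llt}]
Let $\tilde\phi(\tau):=\E[\exp(\mathrm i\tau(A-\E[A])/w)]$ and $x:=(a-\E[A])/w$. Fourier inversion on $\Z$ gives
\[
w^{j+1}\Delta^jP(a)=\frac1{2\pi}\int_{-\pi w}^{\pi w}\big(w(\e^{-\mathrm i\tau/w}-1)\big)^j\,\tilde\phi(\tau)\,\e^{-\mathrm i\tau x}\,\mathrm d\tau.
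\]
By Proposition~\ref{prop_decay}, the pointwise limit $\phi_\infty$ of $\tilde\phi$ is bounded by $C\exp(-c|\tau|^{2/3})$. Hence the limit law has a smooth density $f$. The integrand without the factor $\e^{-\mathrm i\tau x}$ converges to $(-\mathrm i\tau)^j\phi_\infty(\tau)$ and is dominated by $C|\tau|^j\exp(-c|\tau|^{2/3})$. It therefore converges in $L^1(\R)$, which proves the claim.
\end{proof}

The next two lemmas prepare the central limit theorem for negative tilts. We write $u:=-s$.

\begin{lem}\label{lem_drift}
In \eqref{R4} let $L:=\lfloor u^{-2/3}/2\rfloor$. Under $\Prob$ the path is a Markov chain. There are a constant $\vartheta<1$ and functions $V_i\ge1$ of $S_i$ such that
\[
H_i\le C\sqrt L\,(1+\log V_i),\qquad\E[V_i]\le2,\qquad\E[V_{i+L}\mid S_i]\le\vartheta V_i+2.
\]
\end{lem}

\begin{proof}
Define $Z_m(x):=\Ind_{\{x=r\}}$ and
\[
Z_i(x):=\Ind_{\{x\ge b_i\}}\,\e^{-ux}\big(\alpha Z_{i+1}(x+1)+(1-\alpha)Z_{i+1}(x)\big).
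\]
All paths have the same number of rises. Hence $S$ is a Markov chain, and given $S_i=x$ the odds of a rise against a flat are $\alpha Z_{i+1}(x+1):(1-\alpha)Z_{i+1}(x)$. We bound these odds with a comparison function.

Fix $\Psi:\R\to[0,\infty)$ that is smooth and positive on $(0,\infty)$, with $\Psi(z)=z_+$ for $z\le2$ and $\Psi(z)=\e^{-z}$ for $z\ge3$. Let $\gamma:=c_1u^{1/3}$ and $\psi(y):=\Psi(\gamma y)$. Let $\xi$ be a Bernoulli($\alpha$) variable minus $\alpha$, and put
\[
R(y):=\E[\psi(y+\xi)]/\psi(y),\qquad y>0.
\]
On $(0,1]$ we have $R(y)=1+\E[(-y-\xi)_+]/y$, which is non-increasing. On $[1,1/\gamma]$ we have $R=1$. For $y\ge1/\gamma$, Taylor's formula gives
\[
R(y)=1+\gamma^2\,\E\Big[\xi^2\int_0^1(1-t)\frac{\Psi''(\gamma y+t\gamma\xi)}{\Psi(\gamma y)}\,\mathrm dt\Big].
\]
The ratios $\Psi^{(j)}(z')/\Psi(z)$ with $j\le3$, $z\ge1$ and $|z'-z|\le1/2$ are bounded. So $R=1+\bo(\gamma^2)$ and $R'=\bo(\gamma^3)$ in this range. If $c_1$ is small, it follows that $\e^{-uy}R(y)$ is non-increasing on $(0,\infty)$.

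Let $\psi_i(x):=\psi(x-\alpha i-D)$. We show by backward induction that $F_i:=Z_i/\psi_i$ is non-increasing on the integers $x>\alpha i+D$. For $i=m$ it vanishes there. For $i<m$ put $y:=x-\alpha i-D>0$ and note that $x\ge b_i$. Whenever $\psi_{i+1}(x)>0$,
\[
F_i(x)=\e^{-ux}R(y)\cdot\big(\text{a convex combination of $F_{i+1}(x)$ and $F_{i+1}(x+1)$}\big).
\]
Both factors are non-negative and non-increasing in $x$. The case $\psi_{i+1}(x)=0$ can occur only for the smallest $x$. There $F_i(x)\ge\e^{-ux}R(y)F_{i+1}(x+1)\ge F_i(x+1)$, which completes the induction.

Let $y_0:=3/\gamma+1$. For $y\ge y_0$ we obtain $Z_{i+1}(x+1)\le\e^{-\gamma}Z_{i+1}(x)$. The probability of a rise is then at most $\alpha-2\beta\gamma$, for a constant $\beta>0$. Define
\[
V(y):=\cosh\big(\beta\gamma(y-y_0)_+\big),\qquad V_i:=V(S_i-\alpha i-D).
\]
The function $V$ is continuously differentiable. It satisfies $V'=0$ below $y_0$, $V'\ge\beta\gamma(V-1)$, and $V''\le\beta^2\gamma^2V$ away from $y_0$. Taylor's formula yields
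\[
\E[V_{i+1}\mid S_i]\le V_i-2\beta^2\gamma^2(V_i-1)+\beta^2\gamma^2V_i=2+(1-\beta^2\gamma^2)(V_i-2).
\]
Since $V_0=1$ and $\gamma^2L\asymp1$, iteration gives the last two claims. The first follows from $H_i\le S_i-\alpha i+D$.
\end{proof}

\begin{lem}\label{lem_cov}
In \eqref{R4} let $L$ be as above and $\kappa:=1$. If $\limsup s<0$, let $L:=1$ and $\kappa:=\e^s$. In both cases, for $i\le j$,
\[
\E[H_i^4]\le C\kappa L^2,\qquad\Cov(H_i,H_j)\le C\kappa L\,\e^{-c(j-i)/L}.
\]
\end{lem}

\begin{proof}
Let $S'$ be an independent copy of $S$, so that $2\Cov(H_i,H_j)=\E[(S_i-S_i')(S_j-S_j')]$. If the paths meet during $[i,j]$, exchange them after their first meeting in this interval. This preserves their joint law and changes the sign of the product. If they do not meet, their difference keeps its sign. Therefore
\begin{equation}\label{swap}
\Cov(H_i,H_j)\le\E\big[H_iH_j\Ind_{\{S>S'\text{ on }[i,j]\}}\big].
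\end{equation}

First let $u\ge u_0>0$. Suppose a given interval of $n$ sites is a maximal interval on which $H\ge1$. Then $S$ enters it by a rise and leaves it by a flat. Lowering $S$ by one on the interval is thus an injection into the admissible paths, and it multiplies the weight by $\e^{un}$. So the event has probability at most $\e^{-un}$, and $H\le n$ on the interval. At most $n$ such intervals contain $i$. Hence $\E[H_i^4]\le\sum_{n\ge1}n^5\e^{-un}$. As $S>S'$ implies $H\ge1$, the right side of \eqref{swap} is at most $\sum_{n>j-i}n^3\e^{-un}$. Both claims follow.

In \eqref{R4} the moment bound follows from Lemma~\ref{lem_drift}. Let $K:=4/(1-\vartheta)$. Condition on both paths up to a time $t\le m-2L$, and assume $V_t\le K$. By Lemma~\ref{lem_drift} and Markov's inequality, $H_{t+L}\le K'\sqrt L$ with probability at least $1/2$, for a constant $K'$. By Lemma~\ref{lem_mono}, the path $S'$ on $[t,t+2L]$ dominates the free bridge from $b_t$ to $b_{t+2L}$ with tilt $-(2L)^{-3/2}\le s$. So $S'_{t+L}-b_{t+L}\ge K'\sqrt L$ with probability at least $c$, by Lemma~\ref{lem_free}(b). By independence, $S_{t+L}\le S'_{t+L}$ with conditional probability at least some $c_2>0$.

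We combine this with the drift bound as in \cite{HM}. Let $\zeta:=c_2/4$ and
\[
U_t:=(1+\zeta V_t)\Ind_{\{S>S'\text{ on }[i,t]\}}.
\]
Suppose $U_t>0$. If $V_t\le K$, the conditional mean of $U_{t+L}$ is at most $1-c_2/2+\zeta\vartheta V_t$. If $V_t>K$, it is at most $1+\zeta V_t-\zeta(1-\vartheta)V_t/2$. In both cases it is at most $(1-c)U_t$. Iterating along $t=i,i+L,\ldots$ gives
\[
\Prob(S>S'\text{ on }[i,j])\le C\e^{-c(j-i)/L}.
\]
Now apply H\"older's inequality to \eqref{swap}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_limit}]
{\it Regime \eqref{R1}.} Fix $\eta>0$ and let $h:=\lceil\eta\sqrt m\rceil$. Let $A^{(h)}$ be $\sum_i(S_i-b_i)$ for the free bridge conditioned on $S\ge b-h$. The law of $B^\theta$ is equivalent to that of $B$. Hence $\{\min B^\theta\ge-\eta\}$ has positive probability and a null boundary. By Lemma~\ref{lem_free}, $A^{(h)}/w$ converges in distribution, with bounded second moments, to the law $\nu_\eta$ of $I:=\int_0^1B^\theta$ given $\min B^\theta\ge-\eta$.

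By \eqref{sandwich} we can couple $A\ge A^{(h)}$, and $\E[A-A^{(h)}]\le hm$. So the law of $A/w$ is within $\eta+o(1)$ of $\nu_\eta$ in the $L^1$-Wasserstein metric. As $\eta$ is arbitrary, these laws form a Cauchy sequence. They converge, together with their means, to $\nu:=\lim_{\eta\downarrow0}\nu_\eta$.

The variable $I$ is normal with variance $v$. Write $B^\theta=I\omega+G$, where $\omega$ is a deterministic function and $G$ is a Gaussian process independent of $I$. The density of $\nu_\eta$ at $z$ is proportional to the density of $I$ times the probability that $z\omega+G\ge-\eta$ everywhere. This probability is log-concave in $z$, by (K3) and approximation with finitely many time points. Thus the measure $\tilde\nu_\eta:=\e^{z^2/(2v)}\nu_\eta(\mathrm dz)$ has a log-concave density. Consequently
\[
\tilde\nu_\eta(J+x)\,\tilde\nu_\eta(J+y)\le\tilde\nu_\eta\big(J+\tfrac{x+y}2\big)^2
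\]
for all bounded intervals $J$ and all $x,y\in\R$. By Lemma~\ref{lem_llt}, $\nu$ has a smooth density. Let $\eta\downarrow0$, shrink $J$ to a point, and centre. We find that $f(x)\e^{x^2/(2v)}$ is log-concave. The set $\{f>0\}$ is therefore an open interval, and it contains the mean $0$. Hence $f(0)>0$ and $(\log f)''(0)\le-1/v$, as required.

{\it Regimes \eqref{R2} and \eqref{R3}.} Let $A^\circ$ be the area under $\Prob^\circ$. By Lemma~\ref{lem_free}(a) it is asymptotically normal with variance of order $w^2$. Take $h=\lceil\eta\sqrt m\rceil$ in \eqref{R2} and $h=0$ in \eqref{R3}. By Lemma~\ref{lem_nobarrier} and the Cauchy--Schwarz inequality, conditioning on $S\ge b-h$ changes the mean of $A^\circ$ by $o(w)$. By \eqref{sandwich} we can couple $A\ge A^\circ$, and $\E[A-A^\circ]\le hm+o(w)$. As $\eta$ is arbitrary, $\E|A-A^\circ|=o(w)$. So a subsequence has a non-degenerate centred normal limit.

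{\it Regimes \eqref{R4} and \eqref{R5}.} In the notation of Lemma~\ref{lem_cov} we have $w^2\asymp\kappa mL^2$ and $\kappa m/L\to\infty$. That lemma gives $\Var(A)\le Cw^2$. Pass to a subsequence with $\Var(A)/w^2\to\sigma^2\ge0$, and choose integers $n\to\infty$ with $n^3=o(\kappa m/L)$. Split $0,\ldots,m$ into consecutive groups of $nL$ sites, the last one possibly shorter. Let $Y_j$ be the sum of the heights in the $j$-th group. By Lemma~\ref{lem_cov},
\begin{align*}
\sum_{j<k}\Cov(Y_j,Y_k)&\le C\frac m{nL}\,\kappa L^3=o(w^2),\\
\sum_j\E\big[(Y_j-\E[Y_j])^4\big]&\le C\frac m{nL}\,(nL)^4\kappa L^2=o(w^4).
\end{align*}
By the first bound and (K4), the $Y_j$ may be replaced by independent copies. By the second bound and Lyapunov's theorem, the limit is centred normal with variance $\sigma^2$. Lemma~\ref{lem_llt} shows that the limit has a density, so $\sigma>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
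Suppose \eqref{LC} fails for a sequence of pairs $(\lambda,k)$ with $m\to\infty$. Put $a:=|\lambda|-k\ge1$. Passing to a subsequence, we may assume that $\alpha$ converges and that each of $k$ and $a$ is constant or tends to infinity.

If $k$ is constant, Remark~\ref{rem_small} and (K1) give a contradiction.

Let $a$ be constant. By \eqref{runs}, the number $n$ of removable corners of $\lambda$ tends to infinity. Fix $j$. There are $\binom nj$ ways to remove $j$ corners. In any other removal of $j$ cells, at most $j-1$ corners are removed and every removed cell lies within distance $j$ of one of them. There are $\bo(n^{j-1})$ such removals. Hence $p_\lambda(|\lambda|-j)\sim n^j/j!$. The ratio of the two sides of \eqref{LC} then tends to $(a+1)/a>1$, again a contradiction.

Now let $k,a\to\infty$. The mean of $A$ increases continuously from $0$ to $|\lambda|$ as $s$ runs through $\R$, so we can choose $s$ with $\E[A]=a$. Pass to a subsequence along which $s$, $sm$, $sm^{3/2}$ and $m\e^s$ converge in $[-\infty,\infty]$.
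\begin{itemize}
\item If $\lim s>0$, then $k=\E[|\mu|]\le\sum_jj\,p(j)\e^{-sj}$ is bounded, which is excluded.
\item If $\lim s<0$, then $a\le\sum_i\E[H_i^4]\le Cm\e^s$ by Lemma~\ref{lem_cov}. So \eqref{R5} holds.
\item If $\lim s=0$, then one of \eqref{R1}--\eqref{R4} holds.
\end{itemize}
Along a further subsequence, Proposition~\ref{prop_limit} and Lemma~\ref{lem_llt} yield
\begin{align*}
w^4\big(P(a)^2-P(a-1)P(a+1)\big)&=w^4\big(\Delta P(a-1)\,\Delta P(a)-P(a)\,\Delta^2P(a-1)\big)\\
&\longrightarrow f'(0)^2-f(0)f''(0)>0.
\end{align*}
The left side is a positive multiple of $p_\lambda(k)^2-p_\lambda(k-1)p_\lambda(k+1)$. This contradiction proves \eqref{LC}.

Finally, for large $m$ we have $p_\lambda(k)=p(k)$ for $k\le26$, and these values are non-decreasing. By \eqref{LC}, the ratios $p_\lambda(k+1)/p_\lambda(k)$ decrease strictly from $k=25$ on. Hence the sequence is unimodal.
\end{proof}

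\section{Conclusion and Remarks}\label{sec_concl}

We have shown that large triangular shapes have unimodal rank sequences, and that log-concavity fails only where it already fails for the partition function. Neither assumption can simply be dropped from \eqref{LC}.

{\bf Condition \eqref{T1}.} The partition $(2n,n)$ satisfies \eqref{T2} with $r=3$, $m=3n+3$ and $D=1$. For $k\le2n$ we have $p_\lambda(k)=\lfloor k/2\rfloor+1$, so \eqref{LC} fails at every odd $k<2n$. Here \eqref{DE} has too few non-degenerate summands to remove the dependence on parity.

{\bf Condition \eqref{T2}.} A large square satisfies \eqref{T1}. Its rank sequence is symmetric, so \eqref{LC} fails at $k=|\lambda|-25$. In the proof, \eqref{T2} ensures that the barrier is nearly straight on every scale at which it is felt.

{\bf Further directions and open problems.} The threshold $m_0$ comes from a compactness argument. To obtain Stanton's conjecture for every $n$ by this method, one would need quantitative versions of Propositions~\ref{prop_decay} and~\ref{prop_limit}, sharp enough to leave a range that can be checked by computation.

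It is also natural to ask whether $p_\lambda$ is unimodal for every large $\lambda$ that contains a square whose side is a fixed fraction of its width and height. Lemmas~\ref{lem_product} and~\ref{lem_mono} hold for arbitrary barriers. For curved barriers, however, the block length would have to vary along the path, and we leave this question open.

\end{document}
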